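# Optimal Wannier functions in a Landau level and trial states for the Fractional Quantum Hall Effect

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how well orthonormal orbitals of the lowest Landau level can be localized when no translation symmetry is imposed. With $\nu$ orbitals per flux quantum and the second moment cut off at distance $R$, the least possible mean spread is $\frac12\ln[1/(1-\nu+R^{-2})]$, up to a bounded term. Ferrari's Wannier functions attain this value at $\nu=1$. For every $\nu<1$ it is attained even by complete sets. The law is then applied to Ferrari's two Hartree-Fock trial states, and their energy difference at small filling is derived.

## I. INTRODUCTION

In a strong magnetic field the electrons of a two-dimensional gas are confined to the lowest Landau level, where only their repulsion decides the state. The simplest trial states are Slater determinants of orthonormal orbitals concentrated around distinct points. One therefore needs to know how concentrated such orbitals can be.

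Ferrari [1] constructed Wannier functions on a lattice with one flux quantum per cell. He compared three choices of the Bloch phases numerically and selected one, $\mathcal W$. He also constructed functions $\mathcal W^{(u)}$ on a lattice with $u$ quanta per cell. The two sets give two trial states at filling $1/u$, denoted $\tilde\Omega$ and $\Omega$ respectively. A numerical iteration at $u=3$ favoured $\Omega$.

For translation-invariant bases the localization problem is now well understood. The function $\mathcal W$ decays as $r^{-2}$ [2], which is the exponent found by Thouless [3]. The divergence of its second moment is an instance of the Balian-Low theorem [4], and occurs in every periodic Chern band [5]. The best phase and the resulting tail are known [6,7]. Quantitative Balian-Low theorems are given in [8], and a sharp one for lattice systems in [9]. These results rely on a Brillouin zone.

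Without periodicity, the moments of order $2+\epsilon$ of a complete orthonormal set cannot be uniformly bounded [10,11]. The second moments can be, as Bourgain showed [12]. This contrast, stressed in [9], suggests that the divergence is caused by the lattice.

In this note it is shown that the cause is the density of the centres. For arbitrary orthonormal orbitals, with arbitrarily placed centres of density $\nu$, the least mean spread is

$$\Sigma(\nu,R)=\frac12\ln\frac1{1-\nu+R^{-2}}+O(1),\qquad 0<\nu\le1,\quad 1\le R\le\infty .\tag{1}$$

Hence $\mathcal W$ is optimal, up to an additive constant, among all orthonormal families of its density. To our knowledge no logarithmic bound was previously available without periodicity. The proof sharpens the winding argument for almost commuting unitary matrices [13] by counting large eigenphases at every scale.

Finally the two trial states are compared analytically. The energy of $\tilde\Omega$ exceeds that of $\Omega$ by an explicit multiple of $u^{-3/2}\ln u$ for large $u$. For no $u\ge2$ is $\tilde\Omega$ a gapped solution of the Hartree-Fock equation.

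## II. THE FORMALISM

The gauge and units are those of [1], so the magnetic length is one. The sample is the infinite plane. The letter $C$ denotes positive constants, which are absolute unless stated otherwise.

Let $P$ project on the lowest level $\mathcal H$. The guiding-centre coordinates are

$$X_1=\frac x2+i\partial_y,\qquad X_2=\frac y2-i\partial_x,\qquad [X_1,X_2]=i .$$

The functions $\varphi_m=(2\pi2^mm!)^{-1/2}(x-iy)^me^{-r^2/4}$ are an orthonormal basis of $\mathcal H$, and $(X_1+iX_2)\varphi_m=\sqrt{2m}\,\varphi_{m-1}$. The projector on $\varphi_0,\dots,\varphi_{g-1}$ is denoted $\Pi_g$. It describes a disc with $g$ flux quanta.

The operator $T(\mathbf q)=e^{i\mathbf q\cdot\mathbf X}$ is the magnetic translation by $(-q_2,q_1)$. On $\mathcal H$ one has the standard relations

$$T(\mathbf q)T(\mathbf p)=e^{\frac i2(p_1q_2-p_2q_1)}\,T(\mathbf p+\mathbf q),\tag{2}$$

$$Pe^{i\mathbf q\cdot\mathbf r}P=e^{-q^2/4}T(\mathbf q),\qquad \|(\mathbf r-\mathbf x)\psi\|^2=\|\psi\|^2+\|(\mathbf X-\mathbf x)\psi\|^2.\tag{3}$$

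The *spread* of $w$ about $\mathbf x$, cut off at $R$, is

$$\sigma_R(w,\mathbf x)=\int\rho_R(|\mathbf r-\mathbf x|)\,|w(\mathbf r)|^2\,d^2r,\qquad \rho_R(r)=\frac1{r^{-2}+R^{-2}} .\tag{4}$$

For $R=\infty$ this is the ordinary second moment.

Consider an infinite orthonormal family $w_j\in\mathcal H$ with assigned centres $\mathbf x_j$. Let $N(L)$ be the number of $j$ with $|\mathbf x_j|\le L$. The family has *density* $\nu$ if $2N(L)/L^2\to\nu$, that is, if there are $\nu$ centres per flux quantum. The quantity in eq. (1) is

$$\Sigma(\nu,R)=\inf\ \liminf_{L\to\infty}\frac1{N(L)}\sum_{|\mathbf x_j|\le L}\sigma_R(w_j,\mathbf x_j),$$

where the infimum is over all families of density $\nu$.

The constructions use the Bloch (Zak) representation [2,4,14]. Let $\Lambda$ be the triangular lattice with cell area $2\pi$. Let $\Lambda^*$ be its reciprocal lattice and $B$ the Brillouin zone, of area $2\pi$. The following facts are needed.

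- There is a unitary map $\psi\mapsto\tilde\psi(\mathbf k)$ from $\mathcal H$ onto the functions that are $\Lambda^*$-periodic up to fixed smooth phase factors. The squared norm is $(2\pi)^{-1}\int_B|\tilde\psi|^2$.
- The translation by $\gamma\in\Lambda$ becomes multiplication by $e^{-i\mathbf k\cdot\gamma}$, up to a constant phase. The operator $\mathbf X$ becomes $i\nabla_{\mathbf k}+\mathbf a(\mathbf k)$, with $\mathbf a$ real and affine.
- The function $\tilde\varphi_0$ is a Gaussian times a holomorphic theta function. It has exactly one zero per cell, which is simple. The origin of $\mathbf k$ is placed there.

Write $\tilde\varphi_0=|\tilde\varphi_0|e^{i\chi}$. For a periodic $F$, let $[F]_\gamma$ be the state with $\tilde\psi=e^{i\chi}e^{-i\mathbf k\cdot\gamma}F$. If $F$ is smooth and vanishes near the origin, eq. (3) gives

$$\|(\mathbf r-\gamma)[F]_\gamma\|^2=\frac1{2\pi}\int_B\Big(|F|^2+|(i\nabla+\mathcal A)F|^2\Big)d^2k,\qquad |\mathcal A|=\frac1k+O(1),\tag{5}$$

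where $\mathcal A=\mathbf a-\nabla\chi$.

Let $\Lambda_u\subset\Lambda$ be a sublattice of index $u\ge2$. In the infinite plane Ferrari's functions are $\mathcal W_\gamma=[1]_\gamma$ for $\gamma\in\Lambda$, and $\mathcal W^{(u)}_\gamma=[F^{(u)}]_\gamma$ for $\gamma\in\Lambda_u$, with

$$F^{(u)}(\mathbf k)=|\tilde\varphi_0(\mathbf k)|\Big(\frac1u\sum_{\mathbf G\in\Lambda_u^*/\Lambda^*}|\tilde\varphi_0(\mathbf k+\mathbf G)|^2\Big)^{-1/2}.$$

They are the symmetric (Löwdin) orthonormalizations of the Gaussians on the two lattices.

The value $\psi(\mathbf r)$ is proportional to the overlap of $\psi$ with the Gaussian at $\mathbf r$. It is therefore a Fourier coefficient, at the lattice point nearest to $\mathbf r$, of $\tilde\psi$ times a smooth function. Thus $\psi$ decays faster than any power when $\tilde\psi$ is smooth, as it is for $\mathcal W^{(u)}$. For $\mathcal W$, the derivatives of order $j$ of $e^{i\chi}$ are $O(k^{-j})$. Splitting the integral smoothly at $k=1/r$ and integrating by parts three times gives the known bound [2]

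$$|\mathcal W_0(\mathbf r)|\le C(1+r)^{-2}.\tag{6}$$

One matrix inequality is also needed. Below, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the trace and Hilbert-Schmidt norms, and $z_+=\max(z,0)$.

*Let $H_1,\dots,H_n$ be Hermitian $N\times N$ matrices with $\sum_l{\rm Tr}\,H_l=0$, and let $W=e^{iH_n}\cdots e^{iH_1}$. If $\theta,\lambda\ge0$ and $c=\theta+n\lambda\le2\pi$, then*

$$\sum_l{\rm Tr}\,(-H_l-\lambda)_+\ \ge\ \frac{N\theta}{2\pi}(2\pi-c)-\pi\|W-e^{i\theta}\|_1 .\tag{7}$$

To prove this, join $1$ to $W$ by the $n$ paths $e^{itH_l}e^{iH_{l-1}}\cdots e^{iH_1}$, $0\le t\le1$. Each is an analytic family of unitary matrices, so it has analytic eigenvalues and orthonormal eigenvectors $z_j(t)$ [15]. Follow the eigenphases continuously from $0$ to their final values $\alpha_j\in\mathbb R$.

On the $l$-th path their velocities are $\langle z_j,H_lz_j\rangle$, so $\sum_j\alpha_j=0$. The positive part is convex and subadditive, and $\sum_j\langle z_j,Kz_j\rangle_+\le{\rm Tr}\,K_+$ for Hermitian $K$. Hence

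$$\sum_j(-\alpha_j-n\lambda)_+\le\sum_l{\rm Tr}\,(-H_l-\lambda)_+ .$$

Write $\alpha_j=\theta+\beta_j-2\pi m_j$ with $m_j$ integer and $|\beta_j|\le\pi$. Then

$$2\pi\sum_jm_j=N\theta+\sum_j\beta_j,\qquad \sum_j|\beta_j|\le\frac\pi2\|W-e^{i\theta}\|_1 .$$

Every integer $m$ satisfies $(2\pi m-c)_+\ge m(2\pi-c)$. Therefore $(-\alpha_j-n\lambda)_+\ge m_j(2\pi-c)-|\beta_j|$, and the sum over $j$ gives eq. (7).

## III. WANNIER FUNCTIONS

The lower bound is first proved for a finite number of orbitals.

**(A)** *Let $w_1,\dots,w_N\in\mathcal H$ be orthonormal, let $g\ge N$, and let $\nu=g^{-1}\sum_j\|\Pi_gw_j\|^2$ be the filling of the disc. For any centres $\mathbf x_j$ and any $0<R\le\infty$,*

$$\bar\sigma_R\equiv\frac1N\sum_j\sigma_R(w_j,\mathbf x_j)\ \ge\ \frac12\ln\frac1{1-\nu+g^{-1}+R^{-2}}-C .\tag{8}$$

In particular, every orthonormal basis of the filled droplet of $N$ electrons has mean variance at least $\frac12\ln N-C$.

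For the proof, put

$$h^2=32\,(1-\nu+g^{-1}+R^{-2}).$$

If $h\ge\frac12$, eq. (8) is trivial. So let $h<\frac12$, which implies $N\ge g\nu\ge g/2$. Let $U:\mathbb C^N\to\mathcal H$ be the isometry with columns $w_j$, and define

$$Q=UU^\dagger,\qquad t(\mathbf q)=U^\dagger T(\mathbf q)U,\qquad s(\mathbf q)=\frac1N\|(1-Q)T(\mathbf q)U\|_2^2=1-\frac1N\|t(\mathbf q)\|_2^2 .$$

The first step is to show that the span of the orbitals is nearly invariant under translations. One has

$$2Ns=\|Q-TQT^\dagger\|_2^2,\qquad \|Q-\Pi_g\|_2^2=N+g-2g\nu\le2g(1-\nu).$$

The commutator $[\mathbf q\cdot\mathbf X,\Pi_g]$ has two nonzero singular values, both equal to $q\sqrt{g/2}$. It follows that

$$\|\Pi_g-T\Pi_gT^\dagger\|_2^2\le\|\Pi_g-T\Pi_gT^\dagger\|_1\le q\sqrt{2g}.$$

The triangle inequality gives $2Ns\le16g(1-\nu)+2q\sqrt{2g}$, and therefore

$$s(\mathbf q)\le h\max(h,q).\tag{9}$$

The second step compares $T$ with the commuting matrices $D(\mathbf q)={\rm diag}(e^{i\mathbf q\cdot\mathbf x_j})$. For $q=h$, take a polar decomposition $t=V|t|$ with $V$ unitary. By eq. (9),

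$$\|t-V\|_1={\rm Tr}(1-|t|)\le{\rm Tr}(1-|t|^2)\le Nh^2.\tag{10}$$

Define a Hermitian matrix $A(\mathbf q)$, with $\|A\|\le\pi$, by

$$V(\mathbf q)=D(\mathbf q)\,e^{iA(\mathbf q)}.$$

These choices are made measurably on one half of the circle $q=h$. Since $t(-\mathbf q)=t(\mathbf q)^\dagger$, on the other half one may take

$$V(-\mathbf q)=V(\mathbf q)^\dagger,\qquad A(-\mathbf q)=-D(\mathbf q)A(\mathbf q)D(\mathbf q)^\dagger .\tag{11}$$

Let $\langle\cdot\rangle$ be the average over the circle, and set

$$M(\lambda)=\frac1N\big\langle{\rm Tr}(A-\lambda)_+\big\rangle=\frac1N\big\langle{\rm Tr}(-A-\lambda)_+\big\rangle .$$

Take a regular polygon with an even number $n\ge6$ of sides $\mathbf q_1,\dots,\mathbf q_n$ of length $h$, run counterclockwise. Its vertices $\mathbf p_l=\mathbf q_1+\dots+\mathbf q_l$ satisfy $|\mathbf p_l|\le nh/2$ and $\mathbf p_0=\mathbf p_n=0$. Put $T_l=T(\mathbf q_l)\cdots T(\mathbf q_1)$. By eq. (2), $T_l$ equals $T(\mathbf p_l)$ up to a phase, and $T_n=e^{i\theta}$, where

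$$\theta=\frac{nh^2}4\cot\frac\pi n$$

is the area of the polygon. Now

$$U^\dagger T_lU-t(\mathbf q_l)\,U^\dagger T_{l-1}U=U^\dagger T(\mathbf q_l)(1-Q)\,T_{l-1}U .$$

The trace norm of the right side is at most $N[s(-\mathbf q_l)s(\mathbf p_{l-1})]^{1/2}\le Nh^2\sqrt n$. Adding these $n$ errors, and using eq. (10) $n$ times, one gets

$$\|V(\mathbf q_n)\cdots V(\mathbf q_1)-e^{i\theta}\|_1\le2Nh^2n^{3/2}.\tag{12}$$

Because the polygon closes, the product in eq. (12) equals $e^{iH_n}\cdots e^{iH_1}$, with $H_l=D(\mathbf p_{l-1})^\dagger A(\mathbf q_l)D(\mathbf p_{l-1})$. The traces of opposite sides cancel by eq. (11).

For $h\le\lambda\le\frac12$, choose for $n$ the largest even integer not exceeding $\pi/\lambda$. Then

$$n\lambda\le\pi,\qquad \theta\le\frac{\pi h^2}{4\lambda^2}\le\frac\pi4,\qquad \frac\theta n\ge\frac{h^2}{4\lambda}(1-C\lambda).$$

Thus eq. (7) applies. Averaging it over the orientation of the polygon gives $nM(\lambda)\ge\frac\theta2(1-\theta/\pi)-2\pi h^2n^{3/2}$. Hence

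$$M(\lambda)\ge\frac{h^2}{8\lambda}\Big(1-C\sqrt\lambda-\frac{h^2}{4\lambda^2}\Big),\qquad h\le\lambda\le\frac12 .\tag{13}$$

The third step adds the contributions of all scales. For $|\alpha|\le\pi$,

$$2-2\cos\alpha\ge2\int_0^{1/2}\cos\lambda\,(|\alpha|-\lambda)_+\,d\lambda .$$

Indeed, equality holds for $|\alpha|\le\frac12$ by Taylor's formula. On $[\frac12,\pi]$ the difference of the two sides first increases and then decreases, and it is still positive at $\pi$. Apply this inequality to the eigenvalues of $A$. The corrections in eq. (13) have bounded integrals against $d\lambda/\lambda$, so

$$\frac1N\big\langle{\rm Tr}(2-2\cos A)\big\rangle\ge4\int_h^{1/2}\cos\lambda\,M(\lambda)\,d\lambda\ge\frac{h^2}2\Big(\ln\frac1h-C\Big).\tag{14}$$

It remains to bound the left side by the spread. One has ${\rm Tr}(2-2\cos A)=2\,{\rm Re\,Tr}(1-D^\dagger V)$. Replacing $V$ by $e^{-h^2/4}t$ changes this by at most $\frac52Nh^2$, by eq. (10). Then eq. (3) gives

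$${\rm Tr}(2-2\cos A)\le\sum_j\int\big[2-2\cos\mathbf q\cdot(\mathbf r-\mathbf x_j)\big]|w_j|^2\,d^2r+\frac52Nh^2 .$$

The elementary inequality $1/\sin^2z\ge z^{-2}+\frac13$ means that $2-2\cos y\le y^2/(1+y^2/12)$. The right side is concave in $y^2$, and $h^2\ge24R^{-2}$. Therefore

$$\langle2-2\cos\mathbf q\cdot\mathbf r\rangle\le\frac{h^2r^2/2}{1+h^2r^2/24}\le\frac{h^2}2\rho_R(r).$$

So the left side of eq. (14) is at most $\frac12h^2(\bar\sigma_R+5)$. This proves eq. (8).

**(B)** *Equation (1) holds with a uniformly bounded remainder, both sides being infinite at $\nu=1$, $R=\infty$. Moreover, for $R\ge1$,*

$$\sigma_R(\mathcal W_0,0)=\ln R+O(1).\tag{15}$$

For the lower bound, let $R$ be finite and take the $N=N(L)$ orbitals with $|\mathbf x_j|\le L$. Let $\tau$ be their mean weight at distance greater than $R$ from their centres. Put $g=\max(N,\lceil(L+R)^2/2\rceil)$, so that $N/g\to\nu$.

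In the state $\varphi_m$ the variable $r^2/2$ has the gamma distribution of shape $m+1$, whose median exceeds $m$. The $\varphi_m$ are also orthogonal on the exterior of any disc centred at the origin. Hence

$$\|(1-\Pi_g)w_j\|^2\le2\int_{r>L+R}|w_j|^2\,d^2r,$$

and the filling of the disc is at least $N/g-2\tau$.

The difference $\rho_R-\rho_{R/2}$ is nonnegative, and it is at least $R^2/4$ for $r\ge R$. Apply (A) with cutoff $R/2$, and put $\delta=1-N/g+g^{-1}+4R^{-2}$. Since $1/\delta\le R^2/4$,

$$\bar\sigma_R\ge\frac{R^2\tau}4+\frac12\ln\frac1{\delta+2\tau}-C\ge\frac12\ln\frac1\delta-C .$$

The limit $L\to\infty$ gives the lower bound in eq. (1). The case $R=\infty$ follows from $\sigma_\infty\ge\sigma_R$.

For the upper bound, consider first $\mathcal W$. One may assume $R$ large, since $\sigma_R\le R^2$. Choose a smooth periodic $0\le F\le1$ which on $B$ vanishes for $k\le1/R$ and equals $1$ for $k\ge2/R$, with $|\nabla F|\le CR$. Split $\mathcal W_0=\psi_1+\psi_2$, where $\psi_1=[F]_0$. By the Schwarz inequality,

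$$\rho_R(r)|\psi_1+\psi_2|^2\le r^2|\psi_1|^2+R^2|\psi_2|^2 .$$

By eq. (5) the first term integrates to at most $\ln R+C$. The second integrates to at most $C$. Together with the lower bound, this proves eq. (15).

Next, one site in $p^2$ is removed in such a way that the singularity at $\mathbf k=0$ disappears. Choose a smooth $\phi_0\ge0$ of compact support, equal to $1$ near the origin, with $\sum_{\mathbf K\in\Lambda^*}\phi_0(\mathbf k+\mathbf K)^2=1$. This is a scaling function of Meyer's type. For integers $p$ larger than a fixed $p_0$, put $\phi(\mathbf k)=\phi_0(p\mathbf k)$ on $B$ and extend it periodically.

Let $\mathbf G$ run over the $p^2$ elements of $p^{-1}\Lambda^*/\Lambda^*$. The vectors $\xi_{\mathbf G}=\phi(\mathbf k+\mathbf G)$ and $\eta_{\mathbf G}=1/p$ are real and normalized. Only a bounded number of the $\xi_{\mathbf G}$ are nonzero, so $\xi\cdot\eta\le C/p\le\frac12$. The reflection

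$$1-\frac{(\xi-\eta)(\xi-\eta)^T}{1-\xi\cdot\eta},$$

acting on the values of a function at the points $\mathbf k+\mathbf G$, is a unitary operator on $L^2(B)$.

For $\gamma\in\Lambda\setminus p\Lambda$ the values of $e^{-i\mathbf k\cdot\gamma}$ form a vector orthogonal to $\eta$. This function is therefore mapped to $e^{-i\mathbf k\cdot\gamma}F_\gamma$, where

$$F_\gamma=1-\Big(\phi-\frac1p\Big)c_\gamma,\qquad c_\gamma(\mathbf k)=\frac{\sum_{\mathbf G}\phi(\mathbf k+\mathbf G)e^{-i\mathbf G\cdot\gamma}}{1-p^{-1}\sum_{\mathbf G}\phi(\mathbf k+\mathbf G)} .\tag{16}$$

The states $[F_\gamma]_\gamma$ are thus orthonormal, with density $1-p^{-2}$.

Where $\phi(\mathbf k)=1$, only the term $\mathbf G=0$ survives and $F_\gamma=0$. This region contains a disc of radius $1/(Cp)$ about the origin. Since $F_\gamma$ depends only on $\gamma$ modulo $p\Lambda$, the states decay faster than any power, uniformly in $\gamma$.

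Furthermore $|c_\gamma|\le C$ and $|\nabla c_\gamma|\le Cp$. On the support of $\phi$, which has area $O(p^{-2})$, the integrand of eq. (5) is $O(p^2)$. Elsewhere $|F_\gamma|\le1+C/p$ and $|\nabla F_\gamma|\le C$. Hence

$$\sigma_\infty([F_\gamma]_\gamma,\gamma)\le(1+C/p)^2\ln p+C\le\ln p+C'.\tag{17}$$

Given $\nu<1$, take the least admissible $p\ge(1-\nu)^{-1/2}$ and discard sites until the density is $\nu$. Sites can be discarded from the family $\mathcal W_\gamma$ in the same way. The smaller of the bounds (15) and (17) is the upper bound in eq. (1), and (B) is proved.

It also follows that the tail of $\mathcal W$ cannot be improved by giving up periodicity. Suppose that a family of density one has weight at most $\kappa/r^2$ beyond every large distance $r$ from the centres. Then $\sigma_R\le2\kappa\ln R+O(1)$, and eq. (1) forces $\kappa\ge\frac12$.

The functions (16), like the $\mathcal W^{(u)}$, are not complete. They can be made complete at an arbitrarily small cost, without adding centres.

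**(C)** *Let $\{w_\gamma\}$ be an orthonormal family in $\mathcal H$, with centres in a set $\Gamma\subset\Lambda$ of positive density. Suppose it decays faster than any power of $|\mathbf r-\gamma|$, uniformly in $\gamma$. For every $\epsilon>0$ there is a complete orthonormal set $\{w'_\gamma\}_{\gamma\in\Gamma}$ in $\mathcal H$ with*

$$\big\|(1+|\mathbf r-\gamma|)(w'_\gamma-w_\gamma)\big\|\le\epsilon\qquad\text{for all }\gamma\in\Gamma.\tag{18}$$

The proof uses Bourgain's device [12] of sharing one missing state among many orbitals. In it the constants may depend on the family.

Put $\|\psi\|_*=\|(1+r)\psi\|$, and let $Q$ project on the closed span of the $w_\gamma$. The functions $(1-Q)\varphi_m$ decay rapidly. Orthonormalizing them gives a basis $\{e_i\}$ of the missing subspace with $\|e_i\|_*<\infty$.

For large $l$, the ring $\Gamma_l=\{\gamma\in\Gamma:2^{l-1}<|\gamma|\le2^l\}$ has $K_l$ points, where $4^l/C\le K_l\le C4^l$. The vectors $v_l=K_l^{-1/2}\sum_{\Gamma_l}w_\gamma$ are orthonormal. In $\mathbf rv_l$ write $\mathbf r=\gamma+(\mathbf r-\gamma)$ term by term. Orthogonality bounds the first part and the triangle inequality the second, so

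$$\|v_l\|_*\le1+2^l+C\sqrt{K_l}\le C2^l .$$

Assign to each $e_i$ an infinite sequence $l_1<l_2<\dots$ of such rings, with $2^{l_1}\ge\|e_i\|_*$. Different $i$ receive disjoint sequences. Fix a small angle $\vartheta>0$, put $y_0=e_i$, and define

$$v'_{l_m}=\cos\vartheta\,v_{l_m}+\sin\vartheta\,y_{m-1},\qquad y_m=\cos\vartheta\,y_{m-1}-\sin\vartheta\,v_{l_m}.$$

The vectors $v'_{l_1},\dots,v'_{l_m},y_m$ are an orthonormal basis of the span of $e_i,v_{l_1},\dots,v_{l_m}$. The component of $y_m$ along $e_i$, or along any fixed $v_{l_j}$, is $O(\cos^m\vartheta)$. Hence the $v'_{l_m}$ alone are a basis of the closed span of $e_i$ and all the $v_{l_m}$.

Consider the map on the range of $Q$ which sends every assigned $v_l$ to $v'_l$ and fixes the vectors orthogonal to all of them. It is unitary onto $\mathcal H$. On an assigned ring it sends $w_\gamma$ to

$$w'_\gamma=w_\gamma+K_l^{-1/2}(v'_l-v_l),$$

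and it leaves the other $w_\gamma$ unchanged. A geometric sum gives $\|y_{m-1}\|_*\le C2^{l_m}$, so $\|v'_l-v_l\|_*\le C\vartheta2^l$. Also $\|v'_l-v_l\|\le\vartheta$ and $|\gamma|\le2^l$. The left side of eq. (18) is therefore at most $C\vartheta$, which proves (C).

This bears on the localization dichotomy for non-periodic systems. Suppose that an exponentially localized projector has an orthonormal basis with uniformly discrete centres and uniformly bounded moments of order $2s$. Its Chern character then vanishes if $s>4$ [16], and in fact if $s>1$ [11]. For exponential localization on a lattice the converse also holds [17]. The case $s=1$ is posed as an open problem in [16].

Applied to $\mathcal W^{(u)}$, result (C) answers it negatively, since $P$ has Chern character $\pm1$. Bourgain's basis, read in the variables $X_1,X_2$, already has bounded second moments. What (C) adds is control of the centres, which may form a Bravais lattice or have any density below one. By (B), density one is impossible.

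To summarize this section, eq. (1) holds whether or not completeness is required.

## IV. TRIAL STATES FOR FQHE

The state $\Omega$ of [1] is the Slater determinant of the $\mathcal W^{(u)}_\gamma$. The state $\tilde\Omega$ is that of the $\mathcal W_\gamma$ with $\gamma\in\Lambda_u$. For the comparison of energies, let $\Lambda_u$ be triangular, with spacing $d=(4\pi u/\sqrt3)^{1/2}$, and put

$$\zeta=\sum_{\gamma\in\Lambda_u\setminus0}|\gamma|^{-3}=d^{-3}\sum_{(i,j)\ne0}(i^2+ij+j^2)^{-3/2}.$$

Let $E$ be the energy per electron for the interaction $1/r$ with a neutralizing background. Let $E_{\rm cl}$ be its value for point charges on $\Lambda_u$.

**(D)** *Suppose that the translates of $w\in\mathcal H$ over $\Lambda_u$ are orthonormal and that $|w|\le K(1+r)^{-2}$. Their Slater determinant has*

$$E=E_{\rm cl}+\frac\zeta4\,\sigma_d(w,0)+O(u^{-3/2}),\tag{19}$$

*with a constant depending only on $K$. In particular, as $u\to\infty$,*

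$$E(\tilde\Omega)-E(\Omega)=\frac\zeta8\ln u+O(u^{-3/2}).\tag{20}$$

The derivation extends the multipole expansion used for Gaussian orbitals [18] to orbitals with a long tail. Let

$$\mu(\mathbf y)=\int|w(\mathbf r)|^2|w(\mathbf r+\mathbf y)|^2d^2r,\qquad I(\gamma)=\int\frac{\mu(\mathbf y)}{|\gamma+\mathbf y|}\,d^2y .$$

The function $\mu$ is an even probability density, bounded by $C(1+|\mathbf y|)^{-4}$. The Fourier transform of $I(\mathbf y)-1/|\mathbf y|$ is $2\pi(\hat\mu(\mathbf q)-1)/q$, which tends to zero with $q$. The background therefore drops out of $E-E_{\rm cl}$, and

$$E-E_{\rm cl}=\frac12\sum_{\gamma\ne0}\Big[I(\gamma)-\frac1{|\gamma|}-J(\gamma)\Big].\tag{21}$$

Here $J(\gamma)$ is the exchange integral of $w$ and its translate $w_\gamma$.

One has $|ww_\gamma|\le C|\gamma|^{-2}[(1+r)^{-2}+(1+|\mathbf r-\gamma|)^{-2}]$. The Hardy-Littlewood-Sobolev inequality then gives

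$$0\le J(\gamma)\le C\|ww_\gamma\|_{L^{4/3}}^2\le C|\gamma|^{-4}.$$

In $I(\gamma)-1/|\gamma|$, the region $|\mathbf y|>|\gamma|/2$ contributes $O(|\gamma|^{-3})$. In the remaining region, expand in $\mathbf y$. The linear term integrates to zero, and the cubic remainder contributes $O(|\gamma|^{-3})$. The quadratic term, averaged over the six rotations of $\gamma$, is $|\mathbf y|^2/(4|\gamma|^3)$.

For $s\ge1$ one has

$$\int_{|\mathbf y|<s}|\mathbf y|^2\mu\,d^2y=2\int_{r<s/2}r^2|w|^2d^2r+O(1)=2\sigma_d(w,0)+O\big(1+|\ln(s/d)|\big).$$

The first equality holds because the weight of $w$ outside $r=s/2$ is $O(s^{-2})$ and its first moment is bounded. The second follows from eq. (4) and the pointwise bound on $w$. Inserting $s=|\gamma|/2$ and summing in eq. (21) gives eq. (19).

For $\tilde\Omega$, eqs. (6) and (15) apply, and $\sigma_d=\frac12\ln u+O(1)$. For $\Omega$, the overlaps of the Gaussians have modulus $e^{-|\gamma|^2/4}$, and $\sum_{\gamma\ne0}e^{|\gamma|-|\gamma|^2/4}\le\frac12$ for large $u$. The binomial series for the inverse square root of the overlap matrix then gives $|\mathcal W^{(u)}_0|\le Ce^{-r}$, uniformly in $u$. Thus $\sigma_d=O(1)$, and eq. (20) follows.

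The excess energy is not due to a poor choice of phases. Any $w$ whose translates over the full lattice $\Lambda$ are orthonormal has $\sigma_d\ge\ln d-C$, by (B). If it decays as $r^{-2}$, eq. (19) shows that it pays at least the same logarithm.

The numerical test of self-consistency in [1] also has an exact counterpart, which includes $u=3$.

**(E)** *For every $u\ge2$, the projector $\tilde Q$ on the orbitals of $\tilde\Omega$ is not the spectral projector of its own Hartree-Fock operator below a gap.*

That operator is

$$H_{\rm HF}=Pv_HP-\int\frac{d^2p}{2\pi p}\,e^{-p^2/2}\,T(\mathbf p)\tilde QT(\mathbf p)^\dagger ,$$

where the Hartree potential $v_H$ is continuous and periodic. Conjugation by $T(\mathbf q)$ translates $v_H$ in the first term, and translates the integrable weight in the second. Hence $T(\mathbf q)H_{\rm HF}T(\mathbf q)^\dagger$ is norm continuous in $\mathbf q$. A spectral projector below a gap is a contour integral of the resolvent, so it has the same property.

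The projector $\tilde Q$ does not. It acts on the $u$ values $\tilde\psi(\mathbf k+\mathbf G)$, $\mathbf G\in\Lambda_u^*/\Lambda^*$, as the matrix

$$\tilde Q_{\mathbf G\mathbf G'}(\mathbf k)=u^{-1}e^{i\chi(\mathbf k+\mathbf G)-i\chi(\mathbf k+\mathbf G')}.$$

Conjugation by $T(\mathbf q)$ replaces $\mathbf k$ by $\mathbf k-\mathbf q$, up to factors $1+O(q)$. The zero of $\tilde\varphi_0$ is simple, so $e^{i\chi(-\mathbf q/2)}=-e^{i\chi(\mathbf q/2)}+O(q)$. An entry with $\mathbf G=0$ and $\mathbf G'\ne0$, taken near $\mathbf k=\mathbf q/2$, therefore gives

$$\|T(\mathbf q)\tilde QT(\mathbf q)^\dagger-\tilde Q\|\ge\frac2u-O(q).$$

This proves (E).

Results (D) and (E) justify the preference for $\Omega$ reached numerically in [1]. They do not assert that $\Omega$ is exactly self-consistent, and the ordering of the two energies is proved only for large $u$.

## References

[1] R. Ferrari, *Wannier functions and Fractional Quantum Hall Effect*, arXiv:cond-mat/9501055.

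[2] E. I. Rashba, L. E. Zhukov and A. L. Efros, Phys. Rev. B **55**, 5306 (1997).

[3] D. J. Thouless, J. Phys. C **17**, L325 (1984).

[4] J. Zak, Phys. Rev. Lett. **79**, 533 (1997).

[5] D. Monaco, G. Panati, A. Pisante and S. Teufel, Commun. Math. Phys. **359**, 61 (2018).

[6] T. M. Gunawardana, A. M. Turner and R. Barnett, Phys. Rev. Research **6**, 023046 (2024).

[7] Q. Li, J. Dong, P. J. Ledwith and E. Khalaf, arXiv:2407.02561.

[8] S. Nitzan and J.-F. Olsen, arXiv:1205.0163 and arXiv:1707.06449.

[9] *Orthogonality is free, lattices are not: A sharp Balian-Low theorem via Zak Vortices*, arXiv:2612.43835.

[10] K. Gröchenig and E. Malinnikova, arXiv:1102.3097. The orthonormal case goes back to T. Steger, as reported in [12].

[11] J. Lu and K. D. Stubbs, Ann. Henri Poincaré **25**, 3911 (2024).

[12] J. Bourgain, J. Funct. Anal. **79**, 136 (1988).

[13] R. Exel and T. A. Loring, Proc. Amer. Math. Soc. **106**, 913 (1989); M. B. Hastings and T. A. Loring, arXiv:0910.5490.

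[14] A. M. Perelomov, Theor. Math. Phys. **6**, 156 (1971).

[15] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966), Chap. II.

[16] G. Marcelli, M. Moscolari and G. Panati, Ann. Henri Poincaré **24**, 895 (2023).

[17] A. Bols, arXiv:2610.08278.

[18] K. Maki and X. Zotos, Phys. Rev. B **28**, 4349 (1983).
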